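\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem*{theo*}{Theorem}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Se}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Res}{\mathbf{Res}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Seligman--Chari--Pressley algebras by way of the lowest weight space}
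\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Manning, Neher and Salmasian on
integrable representations of root-graded Lie algebras: the equality of the
Seligman and Chari--Pressley algebras, the associated pair of functors, and the
structure of these algebras for map algebras and for $\lsl_n(A)$. Both structure
theorems come from one commutation relation in rank one. No symmetric
identities, generating functions, ordered bases or filtrations are used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a root-graded Lie algebra over a field $\kk$ of characteristic $0$,
with grading subalgebra $\g$, and let $\la=\sum_i\ell_i\varpi_i$ be a dominant
integral weight of $\g$. Let $\cI^\la$ be the category of $L$-modules that are
integrable over $\g$ and have weights bounded by $\la$. Two quotients of
$\U(L_0)$ have been used to study the top weight spaces of such modules. The
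older one, $\Se^\la=\U(L_0)/J^\la$, is given by explicit relations and goes back
to Seligman's work on isotropic simple Lie algebras \cite{Se}. The other,
$\mathbf A_\la=\U(L_0)/\Ann_{\U(L_0)}(w_\la)$, is attached to the generator
$w_\la$ of the global Weyl module. It comes from the representation theory of
loop algebras and map algebras \cite{CP,CFK}.

Manning, Neher and Salmasian \cite{MNS} defined both algebras for every
root-graded Lie algebra. Their main results are collected in the following
theorem, in which $\TS^\ell(A)$ is the algebra of symmetric tensors in
$A^{\ot\ell}$. The other definitions are recalled in the text.

\begin{theo*}[{\cite[4.7, 4.8, 4.10, 5.7, 6.5]{MNS}}]\leavevmode
\begin{enumerate}
\item[(a)] $\Se^\la=\mathbf A_\la$, that is, $J^\la=\Ann_{\U(L_0)}(w_\la)$.
\item[(b)] The functor $\Res\colon V\mapsto V_\la$ from $\cI^\la$ to
$\Se^\la$-modules has a left adjoint $\Int$, and $\Res\circ\Int\cong\Id$.
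\item[(c)] If $L=\g\ot A$ with $A$ commutative, then
$\Se^\la\cong\bigotimes_i\TS^{\ell_i}(A)$. If $L=\lsl_n(A)$ with $n\ge3$ and $A$
associative, and no two consecutive $\ell_i$ are both non-zero, then
\[
\Se^\la\cong\TS^{\ell_1}(A)\ot
\Big(\bigotimes_{1<i<n-1}\TS^{\ell_i}(A)/\cC_i\Big)\ot\TS^{\ell_{n-1}}(A\op),
\]
where $\cC_i$ is the ideal generated by all commutators of $\TS^{\ell_i}(A)$.
\end{enumerate}
\end{theo*}

We prove this theorem in the same generality, without using any result of
\cite{MNS}.

The difficulty lies in (c). The proof in \cite{MNS} shows that $\TS^\ell(A)$ is
universal for Seligman's symmetric identity, and then matches that identity with
the relations of $\Se^\la$ through a recursion for the Harish-Chandra
projection. For $\lsl_2\ot A$ with $A$ commutative, the answer can also be read
off from the earlier description of the global Weyl module by Feigin and Loktev
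\cite[\S2.1]{FL}, which rests on ordered bases and induction on leading terms.
The map algebra case was proved in \cite[Thm.~4]{CFK} for finitely generated
complex algebras with zero Jacobson radical. More recently, Lau and Mathieu
\cite{LM} derived the symmetric identity, for all unital Jordan algebras, from
Garland's formula \cite{Ga}, and Dotsenko and Mozgovoy \cite{DM} extended the
functors in (b) beyond root-graded Lie algebras.

Our proof never expands the relations of $\Se^\la$. In rank one, let $m$ be a
vector of top weight $\ell$. Applying a single $e(b)$ to $f(a)^{\ell+1}m=0$ gives
\[
f(a)^\ell\,[e(b),f(a)]\,m=\ell\,f(a)^{\ell-1}f(aba)\,m .
\]
We read this as saying that the map $a^{\ot\ell}\mapsto f(a)^\ell$ turns right
multiplication in $\TS^\ell(A)$ into the action on the top weight space. Since
$f(1)^\ell$ embeds the top weight space in the lowest one, every relation of
$\TS^\ell(A)$ holds on the top weight space. This is
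Proposition~\ref{rankone}. Both cases of (c) follow from it by passing to a
quotient of $L_0$. For $\lsl_n(A)$ the same argument identifies the displayed
tensor product with an explicit quotient of $\Se^\la$ for \emph{every} $\la$.

Several ingredients are borrowed. The displayed relation is the most elementary
of the Garland-type commutation formulas; its case $\ell=1$, $a=1$ appears for
instance in \cite[\S3]{BCGM}. The tensor module used for the easy half of
Proposition~\ref{rankone} is that of \cite{CP,FL}, and Lemma~\ref{gen} is
classical. The proof of Proposition~\ref{ind} condenses that of
\cite[4.4]{MNS}; our only saving in (a) and (b) is that they need no further
computation. The idea of working one simple root at a time is also in
\cite[4.13]{MNS}. What appears to be new is the use of the displayed relation as
an intertwining property, by means of Lemma~\ref{cancel}.

Section~\ref{s1} contains two lemmas on symmetric tensors. Section~\ref{s2}
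recalls the category $\cI^\la$, and Section~\ref{s3} proves (a) and (b).
Sections~\ref{s4} and~\ref{s5} prove (c) for map algebras and for $\lsl_n(A)$.

\subsection*{Notation and conventions}
Tensor products are over $\kk$ unless indicated otherwise. Associative algebras
and their homomorphisms are unital, and $A$ always denotes an associative
algebra. We write $A^-$ for its Lie algebra, $[A,A]$ for the span of its
commutators, and $\langle X\rangle$ for the two-sided ideal generated by a set
$X$. Products of elements of $A$ are taken in $A$, not in $\U(A^-)$. A Lie
homomorphism and its extension to enveloping algebras are given the same name.

The Lie algebra $\g$ is finite-dimensional split semisimple, with splitting
Cartan subalgebra $\h$ and root system $\Delta$. For $i\in I$ we have simple
roots $\al_i$, $\lsl_2$-triples $(e_i,h_i,f_i)$ and fundamental weights
$\varpi_i$. The simple $\g$-module of highest weight $\la$ is $V(\la)$, with
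highest weight vector $v_\la$. A $\g$-module is \emph{integrable} if it is a sum
of finite-dimensional submodules. Equivalently, it is a weight module on which
all $e_i$ and $f_i$ are locally nilpotent \cite[Prop.~3.8]{Kac}. Apart from this
fact we use only the PBW Theorem, Newton's identities and the basic theory of
finite-dimensional $\g$-modules.

\section{Symmetric tensor algebras}\label{s1}

\subsection{Definition (Symmetric tensors)}
For $\ell\ge0$, let $\TS^\ell(A)$ be the subalgebra of $A^{\ot\ell}$ fixed by all
permutations of the factors. Put
\[
s_j(a)=1^{\ot(j-1)}\ot a\ot1^{\ot(\ell-j)},\qquad
\sym_\ell(a)=s_1(a)+\dots+s_\ell(a).
\]
In particular $\TS^0(A)=\kk$ and $\sym_0=0$. The map $\sym_\ell$ is a Lie
homomorphism, so it extends to an algebra homomorphism
\[
\sigma_\ell\colon\U(A^-)\to\TS^\ell(A).
\]

\subsection{Lemma}\label{gen}
{\it The elements $a^{\ot\ell}$ span $\TS^\ell(A)$, and $\sigma_\ell$ is
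surjective. The ideal $\langle\sym_\ell([A,A])\rangle$ equals the ideal generated
by all commutators of $\TS^\ell(A)$.}

\begin{proof}
The first claim follows from the polarization identity
\[
\sum_{\pi\in\mathfrak S_\ell}a_{\pi(1)}\ot\dots\ot a_{\pi(\ell)}
=\sum_{S\subset\{1,\dots,\ell\}}(-1)^{\ell-|S|}
\Big(\sum_{j\in S}a_j\Big)^{\ot\ell}.
\]
The commuting elements $s_1(a),\dots,s_\ell(a)$ have product $a^{\ot\ell}$ and
power sums $\sym_\ell(a^k)$. By Newton's identities, $a^{\ot\ell}$ is therefore
in the image of $\sigma_\ell$. The last claim holds because the $\sym_\ell(a)$
generate $\TS^\ell(A)$ and $[\sym_\ell(a),\sym_\ell(b)]=\sym_\ell([a,b])$.
\end{proof}

\subsection{Lemma (Cancellation)}\label{cancel}
{\it Let $D$ be a bilinear map from $A^{\ot\ell}\times A$ to a vector space. If
$D(a^{\ot\ell},ba)=0$ for all $a,b\in A$, then $D$ vanishes on
$\TS^\ell(A)\times A$.}

\begin{proof}
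Fix $a$ and write $(1+ta)^{\ot\ell}=\sum_{k=0}^\ell t^kx_k$ for $t\in\kk$, with
$x_{-1}=0$. The hypothesis, applied to $1+ta$, says that
$\sum_kt^kD(x_k,b+t\,ba)=0$. Since $\kk$ is infinite, we can compare
coefficients:
\[
D(x_k,b)=-D(x_{k-1},ba)\qquad(b\in A,\ 0\le k\le\ell).
\]
By induction, $D(x_k,A)=0$ for all $k$. Now $x_\ell=a^{\ot\ell}$, and these
elements span $\TS^\ell(A)$.
\end{proof}

\section{Bounded integrable modules of root-graded Lie algebras}\label{s2}

\subsection{Definition (Root gradings)}
Let $\Theta\subset\h^*$ be a finite root system containing $\Delta$. We assume
that each irreducible component of $\Theta$ either is a component of $\Delta$,
or has type $\mathrm{BC}_n$ and meets $\Delta$ in type $\mathrm B_n$ or
$\mathrm C_n$. A Lie algebra $L\supset\g$ is \emph{$(\Theta,\Delta)$-graded} if
its weight spaces under $\h$ satisfy
\[
L=\bigoplus_{\al\in\Theta\cup\{0\}}L_\al,\qquad
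L_0=\sum_{\al\in\Theta}[L_\al,L_{-\al}].
\]
Fix such an $L$ and a positive system $\Theta_+$ containing the $\al_i$, and put
$L_\pm=\bigoplus_{\al\in\Theta_+}L_{\pm\al}$. We write $\mu\preceq\nu$ if
$\nu-\mu$ is a sum, possibly empty, of elements of $\Theta_+$. This is a partial
order.

\subsection{The category $\cI^\la$}\label{cat}
Let $\cI^\la$ be the category of $L$-modules that are integrable over $\g$ and
all of whose weights are $\preceq\la$. Every $V\in\cI^\la$ satisfies
\begin{equation}\label{top}
L_+V_\la=0,\qquad (L_{-\al_i})^{\ell_i+1}\,V_\la=0\quad(i\in I).
\end{equation}
The first equation is clear. The second holds because the reflection in $\al_i$
sends $\la-(\ell_i+1)\al_i$ to $\la+\al_i$, which is not a weight of $V$.

We will use the following criterion: \emph{an $L$-module is integrable if it is
generated by weight vectors, each of which is killed by a power of every $e_i$
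and $f_i$.} Indeed, such a module is a weight module. Since $\ad e_i$ and
$\ad f_i$ are nilpotent on $L$, the vectors killed by a power of a given $e_i$
or $f_i$ form an $L$-submodule.

\subsection{Global Weyl modules}\label{weyl}
The \emph{global Weyl module} $W(\la)$ is the quotient of
$\U(L)\ot_{\U(\g)}V(\la)$ by the submodule generated by all weight spaces of
weights $\mu\not\preceq\la$. It is generated by the image $w_\la$ of
$1\ot v_\la$, and it lies in $\cI^\la$ by the criterion above.

\emph{For $V\in\cI^\la$ and $v\in V_\la$ there is an $L$-module map
$W(\la)\to V$ with $w_\la\mapsto v$.} Indeed, $v$ is killed by all $e_i$ and $V$
is integrable, so $v_\la\mapsto v$ defines a $\g$-module map $V(\la)\to V$. The
induced map on $\U(L)\ot_{\U(\g)}V(\la)$ kills all weight spaces of weights
$\mu\not\preceq\la$.

\section{Seligman algebras and integrable induction}\label{s3}

\subsection{Definition (The algebra $\Se^\la$)}\label{sel}
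By the PBW Theorem, the weight $0$ part of $\U(L)$ is
$\U(L)_0=\U(L_0)\oplus(\U(L)L_+)_0$. Let $\pi_0$ be the projection onto
$\U(L_0)$. Thus $uv=\pi_0(u)v$ whenever $u\in\U(L)_0$ and $L_+v=0$.

Let $J^\la$ be the two-sided ideal of $\U(L_0)$ generated by the following
elements, for all $i\in I$:
\begin{equation}\label{gens}
h_i-\ell_i\qquad\text{and}\qquad\pi_0(x_1\cdots x_k\,y_1\cdots y_{\ell_i+1}).
\end{equation}
Here $y_j\in L_{-\al_i}$, and $x_j\in L_{\beta_j}$ with $\beta_j\in\Theta_+$ and
$\sum_j\beta_j=(\ell_i+1)\al_i$. The \emph{Seligman algebra} is
$\Se^\la=\U(L_0)/J^\la$. By \eqref{top},
\begin{equation}\label{kill}
J^\la\,V_\la=0\qquad\text{for all }V\in\cI^\la .
\end{equation}
So $\Res\colon V\mapsto V_\la$ is a functor from $\cI^\la$ to $\Se^\la$-modules.

In the other direction, let $M$ be an $\Se^\la$-module. Let $L_+$ act on it by
zero, and put
\[
\widetilde M=\U(L)\ot_{\U(L_0\oplus L_+)}M,\qquad
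N=\sum_{i\in I}\U(L)\,(f_i^{\ell_i+1}\ot M),\qquad
\Int(M)=\widetilde M/N.
\]
This construction is functorial in $M$.

\subsection{Proposition}\label{ind}
{\it The module $\Int(M)$ lies in $\cI^\la$, and $m\mapsto1\ot m+N$ is an
isomorphism of $L_0$-modules from $M$ onto $\Int(M)_\la$.}

\begin{proof}
By the PBW Theorem, $\widetilde M=\U(L_-)\ot M$. Its weights are therefore
$\preceq\la$, and $\widetilde M_\la=1\ot M\cong M$. The criterion of \ref{cat}
shows that $\Int(M)\in\cI^\la$. It remains to prove that $N_\la=0$.

The weight $\la$ part of $\U(L_+)(f_i^{\ell_i+1}\ot M)$ is spanned by the vectors
\[
x_1\cdots x_kf_i^{\ell_i+1}\ot m=1\ot\pi_0(x_1\cdots x_kf_i^{\ell_i+1})\,m
\]
with $x_j$ as in \eqref{gens}. These vanish because $J^\la M=0$. Hence
$\U(L_+)(f_i^{\ell_i+1}\ot M)$ lies in $\bigoplus_{\mu\ne\la}\widetilde M_\mu$.
This subspace is stable under $L_-$ and $L_0$. Since
$\U(L)=\U(L_-)\U(L_0)\U(L_+)$, it contains $N$.
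\end{proof}

\subsection{Theorem}\label{ab}
{\it We have $J^\la=\Ann_{\U(L_0)}(w_\la)$. Moreover, $\Res\circ\Int\cong\Id$,
and $\Int$ is left adjoint to $\Res$. In particular, there is a natural
transformation $\Int\circ\Res\Rightarrow\Id$.}

\begin{proof}
By \eqref{kill}, $J^\la$ annihilates $w_\la$. By Proposition~\ref{ind}, the
vector $v\in\Int(\Se^\la)_\la$ corresponding to $1\in\Se^\la$ has annihilator
exactly $J^\la$ in $\U(L_0)$. By \ref{weyl}, $v$ is a homomorphic image of
$w_\la$. Hence $\Ann_{\U(L_0)}(w_\la)\subset J^\la$.

Proposition~\ref{ind} also gives $\Res\circ\Int\cong\Id$. Finally, let
$V\in\cI^\la$. By \eqref{top}, every $\Se^\la$-module map
$\varphi\colon M\to V_\la$ extends to an $L$-module map $\Int(M)\to V$, namely
$u\ot m+N\mapsto u\varphi(m)$. The extension is unique because $M$ generates
$\Int(M)$. So restriction is a natural bijection
$\Hom_L(\Int(M),V)\cong\Hom_{\Se^\la}(M,V_\la)$.
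\end{proof}

\section{Rank one and map algebras}\label{s4}

\subsection{The Lie algebras $\lsl_n(A)$}
For $n\ge2$, let $\lsl_n(A)$ be the Lie algebra of $n\times n$ matrices over $A$
with trace in $[A,A]$. For $1\le i<n$ put
\[
e_i(a)=aE_{i,i+1},\qquad f_i(a)=aE_{i+1,i},\qquad
H_i(a,b)=[e_i(a),f_i(b)]=abE_{ii}-baE_{i+1,i+1}.
\]
Then
\begin{equation}\label{comm}
[a,b]E_{ii}=H_i(a,b)-H_i(ba,1),\qquad
[a,b]E_{i+1,i+1}=H_i(a,b)-H_i(ab,1).
\end{equation}
The $H_i(a,1)$ span the diagonal matrices of trace $0$. By \eqref{comm}, the
$H_i(a,b)$ therefore span the whole diagonal part $\lsl_n(A)_0$. It follows that
$\lsl_n(A)$ is the derived algebra of $\gl_n(A)$, and that it is root-graded
with $\g=\lsl_n(\kk)$ and $\Theta=\Delta=\mathrm A_{n-1}$.

For $n=2$ we drop the index $i$, and we write $J_\ell(A)$ for the ideal
$J^{\ell\varpi}$ of $\U(\lsl_2(A)_0)$. Taking the upper left entry is a
surjective Lie homomorphism
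\[
p\colon\lsl_2(A)_0\to A^-,\qquad p\big(H(a,b)\big)=ab .
\]
Hence $p(J_\ell(A))$ is a two-sided ideal of $\U(A^-)$. The next result is the
heart of the paper.

\subsection{Proposition (Rank one)}\label{rankone}
{\it For every associative algebra $A$ and every $\ell\ge0$,}
\[
p\big(J_\ell(A)\big)=\Ker\big(\sigma_\ell\colon\U(A^-)\to\TS^\ell(A)\big).
\]

\begin{proof}
Let $\lsl_2(A)$ act on the space $A^2$ of columns. The module $(A^2)^{\ot\ell}$
has its weights among $\ell,\ell-2,\dots,-\ell$, so it lies in
$\cI^{\ell\varpi}$. Its top weight space is $A^{\ot\ell}$, on which
$u\in\U(\lsl_2(A)_0)$ acts as left multiplication by $\sigma_\ell(p(u))$.
Applying \eqref{kill} to the vector $1^{\ot\ell}$ gives
$p(J_\ell(A))\subset\Ker\sigma_\ell$.

For the other inclusion, let $M=\U(A^-)/p(J_\ell(A))$, with quotient map
$u\mapsto\bar u$. Through $p$ and left multiplication, $M$ is an
$\Se^{\ell\varpi}$-module. By Proposition~\ref{ind}, it is the top weight space
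of $V=\Int(M)\in\cI^{\ell\varpi}$.

Let $a,b\in A$ and $m\in M$. In $\lsl_2(A)$ we have
\[
[e(b),f(a)]=H(b,a),\qquad[H(b,a),f(a)]=-2f(aba),\qquad[f(A),f(A)]=0,
\]
and by \eqref{top} both $e(b)m$ and $f(a)^{\ell+1}m$ vanish. Moving $e(b)$ to the
right gives
\[
0=e(b)f(a)^{\ell+1}m
=(\ell+1)\,f(a)^\ell H(b,a)\,m-2\tbinom{\ell+1}2f(a)^{\ell-1}f(aba)\,m,
\]
the last term being absent if $\ell=0$. Since $H(b,a)m=\overline{ba}\,m$, this
reads
\begin{equation}\label{key}
f(a)^\ell\,(\overline{ba}\,m)=\ell\,f(a)^{\ell-1}f(a\cdot ba)\,m .
\end{equation}

Define a bilinear map $F\colon A^{\ot\ell}\times M\to V$ by
\[
F(a_1\ot\dots\ot a_\ell,\,m)=f(a_1)\cdots f(a_\ell)\,m .
\]
Because the elements of $f(A)$ commute, \eqref{key} says that
\[
D(x,c)=F(x,\bar c\,m)-F\big(x\,\sym_\ell(c),m\big)
\]
vanishes at $(x,c)=(a^{\ot\ell},ba)$. By Lemma~\ref{cancel}, it vanishes for all
$x\in\TS^\ell(A)$ and $c\in A$. This is true for every $m$, and $A$ generates
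$\U(A^-)$. Hence
\[
F(x,\bar u\,m)=F\big(x\,\sigma_\ell(u),m\big)
\qquad\big(x\in\TS^\ell(A),\ u\in\U(A^-),\ m\in M\big).
\]
Taking $x=1^{\ot\ell}$ and $m=\bar1$, we obtain
\begin{equation}\label{final}
f(1)^\ell\,\bar u=F\big(\sigma_\ell(u),\bar1\big).
\end{equation}
By $\lsl_2$-theory, $e(1)^\ell f(1)^\ell$ acts on the top weight space $M$ as the
scalar $(\ell!)^2$. So if $\sigma_\ell(u)=0$, then \eqref{final} gives
$\bar u=0$, that is, $u\in p(J_\ell(A))$.
\end{proof}

The following proposition transfers this result to higher rank.

\subsection{Proposition (Higher rank)}\label{higher}
{\it Let $L$ be root-graded with $\Theta=\Delta$. Suppose that we are given:
\begin{enumerate}
\item[(i)] for each $i\in I$, an associative algebra $A_i$ and a Lie
homomorphism $\iota_i\colon\lsl_2(A_i)\to L$ that maps $e(A_i)$ onto $L_{\al_i}$
and $f(A_i)$ onto $L_{-\al_i}$, with $e(1)\mapsto e_i$ and $f(1)\mapsto f_i$;
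\item[(ii)] Lie algebra quotients $\fa_i=A_i^-/K_i$ and a Lie homomorphism
$\tau\colon L_0\to\bigoplus_{i\in I}\fa_i$ that maps $\iota_i(H(a,b))$ to the
element $p(H(a,b))+K_i$ of the summand $\fa_i$, for all $a,b\in A_i$.
\end{enumerate}
Then
\[
\Se^\la/\langle\Ker\tau\rangle\;\cong\;
\bigotimes_{i\in I}\TS^{\ell_i}(A_i)/\langle\sym_{\ell_i}(K_i)\rangle .
\]
The isomorphism sends the class of $\iota_i(H(a,1))$ to the class of
$\sym_{\ell_i}(a)$ in the $i$-th factor.}

\begin{proof}
Since $\Theta=\Delta$ is reduced, every $\beta_j$ in \eqref{gens} equals
$\al_i$. Also, $\iota_i$ commutes with the projections $\pi_0$, because it maps
$\lsl_2(A_i)_0$ into $L_0$ and $e(A_i)$ into $L_+$. Therefore $J^\la$ is
generated by the sets $\iota_i(J_{\ell_i}(A_i))$.

The map $\tau$ is onto by (ii), so it identifies
$\U(L_0)/\langle\Ker\tau\rangle$ with $\bigotimes_i\U(\fa_i)$. Again by (ii), it
carries $\iota_i(J_{\ell_i}(A_i))$ onto the image of $p(J_{\ell_i}(A_i))$ in the
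factor $\U(\fa_i)=\U(A_i^-)/\langle K_i\rangle$. Consequently
\[
\Se^\la/\langle\Ker\tau\rangle\cong
\bigotimes_{i\in I}\U(A_i^-)\big/\big(p(J_{\ell_i}(A_i))+\langle K_i\rangle\big).
\]
By Proposition~\ref{rankone} and Lemma~\ref{gen}, $\sigma_{\ell_i}$ identifies
$\U(A_i^-)/p(J_{\ell_i}(A_i))$ with $\TS^{\ell_i}(A_i)$.
\end{proof}

\subsection{Theorem}\label{map}
{\it Let $A$ be commutative and $L=\g\ot A$. For every $\la$ there is an
isomorphism $\Se^\la\cong\bigotimes_{i\in I}\TS^{\ell_i}(A)$ that sends
$h_i\ot a$ to $\sym_{\ell_i}(a)$ in the $i$-th factor.}

\begin{proof}
Apply Proposition~\ref{higher} with $A_i=A$ and $K_i=0$. The map $\iota_i$ on
$\lsl_2(A)=\lsl_2(\kk)\ot A$ is given by the triple $(e_i,h_i,f_i)$, and
$\tau(\sum_ih_i\ot a_i)=(a_i)_{i\in I}$. This $\tau$ is an isomorphism of
abelian Lie algebras, so $\Ker\tau=0$.
\end{proof}

\section{The Lie algebras $\lsl_n(A)$ for $n\ge3$}\label{s5}

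In this section $L=\lsl_n(A)$, where $n\ge3$ and $A$ need not be commutative. The
weight $\la$ is \emph{totally disconnected} if $\ell_{j-1}\ell_j=0$ for $1<j<n$.
Put
\[
K=\bigoplus_{1<j<n}[A,A]E_{jj}\subset L_0,\qquad
B_i=\begin{cases}
\TS^{\ell_1}(A),&i=1,\\
\TS^{\ell_i}(A)/\cC_i,&1<i<n-1,\\
\TS^{\ell_{n-1}}(A\op),&i=n-1,
\end{cases}
\]
where $\cC_i$ is the ideal generated by all commutators of $\TS^{\ell_i}(A)$.

\subsection{Theorem}\label{sln}
{\it For every $\la$ there is an isomorphism
\[
\Se^\la/\langle K\rangle\cong B_1\ot\dots\ot B_{n-1}
\]
that sends the class of $H_i(a,1)$ to the class of $\sym_{\ell_i}(a)$ in $B_i$.
If $\la$ is totally disconnected, then $K\subset J^\la$, and hence
$\Se^\la\cong B_1\ot\dots\ot B_{n-1}$.}

\begin{proof}
We supply the data required by Proposition~\ref{higher}.

(i) For $i<n-1$, let $A_i=A$, and let $\iota_i$ be the inclusion of $\lsl_2(A)$
in rows and columns $i,i+1$. Let $A_{n-1}=A\op$. The map
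\[
\lsl_2(A\op)\to\lsl_2(A),\qquad
\begin{pmatrix}x&y\\z&w\end{pmatrix}\mapsto\begin{pmatrix}-w&y\\z&-x\end{pmatrix}
\]
is a Lie isomorphism, since it is the negative transpose followed by conjugation
by $E_{12}-E_{21}$. Let $\iota_{n-1}$ be this map followed by the inclusion in
rows and columns $n-1,n$. For every $i$, the map $\iota_i$ sends $e(a)$ to
$e_i(a)$ and $f(a)$ to $f_i(a)$. It therefore sends $H(a,b)$ to $H_i(a,b)$.

(ii) Let $K_1=K_{n-1}=0$, and let $K_i=[A,A]$ for $1<i<n-1$. For
$x=\sum_jx_jE_{jj}\in L_0$, define the components of $\tau(x)$ by
\[
\tau_1(x)=x_1,\qquad
\tau_i(x)=x_1+\dots+x_i+[A,A]\quad(1<i<n-1),\qquad
\tau_{n-1}(x)=-x_n.
\]
Each $\tau_i$ is a Lie homomorphism. This is clear for $\tau_1$. For $1<i<n-1$,
the target is abelian and $\tau_i$ kills $[L_0,L_0]$. For $\tau_{n-1}$, it holds
because $a\mapsto-a$ is a Lie isomorphism $A^-\to(A\op)^-$.

Now take $x=H_j(a,b)=abE_{jj}-baE_{j+1,j+1}$. If $j<n-1$, then $\tau_j(x)$ is the
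class of $ab$. If $j=n-1$, then $\tau_j(x)=ba$, which is the product of $a$ and
$b$ in $A\op$. In both cases the other components vanish, because
$ab-ba\in[A,A]$. So (ii) holds.

The equation $\tau(x)=0$ means that $x_1=x_n=0$ and
$x_2,\dots,x_{n-2}\in[A,A]$. The trace condition then gives $x_{n-1}\in[A,A]$.
Thus $\Ker\tau=K$. By Lemma~\ref{gen},
$\langle\sym_{\ell_i}([A,A])\rangle=\cC_i$. The first assertion now follows from
Proposition~\ref{higher}.

Finally, if $\ell_i=0$, then $H_i(a,b)=\pi_0(e_i(a)f_i(b))$ lies in $J^\la$. By
\eqref{comm}, so do $[A,A]E_{ii}$ and $[A,A]E_{i+1,i+1}$. If $\la$ is totally
disconnected and $1<j<n$, then $\ell_{j-1}=0$ or $\ell_j=0$, so that
$[A,A]E_{jj}\subset J^\la$. Hence $K\subset J^\la$.
\end{proof}

Theorems~\ref{ab}, \ref{map} and~\ref{sln} together prove the theorem stated in
the introduction.

\end{document}
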